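\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{ex}[df]{Example}
\newtheorem{thm}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\newtheorem{lem}[df]{Lemma}
\newtheorem{fact}[df]{Fact}
\newtheorem*{thm*}{Theorem}
\newcommand{\ket}{|0\rangle}
\newcommand{\bra}{\langle 0|}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sE}{\mathsf E}
\newcommand{\sd}{\mathsf d}
\newcommand{\Mon}{\mathrm{Mon}}

\title{Classification of Vertex Operators of the Ding-Iohara-Miki Algebra\\
and Completeness of 5D Instanton Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

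\begin{document}
\maketitle

\begin{abstract}
We classify vertex operators between level $N$ Fock modules of the Ding-Iohara-Miki algebra, including the $q$-analogues of $W_N$ primary fields of generic weight. Their exchange relations are encoded by a convex lattice polygon $P$. We prove that the space of solutions is dual to a polynomial ring with one generator for each interior lattice point of $P$, and that the instanton sums of the five-dimensional quiver gauge theory attached to $P$ span a dense subspace of it. This is a converse to the 5D AGT correspondence, and it covers the $T_N$ theory for every $N$. At the level of correlation functions the classification holds for every convex lattice polygon, whether or not a gauge theory is attached to it.
\end{abstract}

\section{Introduction}

{\bf\Large 1.1.}
A conformal block is a solution of the Ward identities of a chiral algebra. Three generic highest weight modules of the Virasoro algebra have a single block up to scale, and the AGT correspondence \cite{AGT} expresses the blocks glued from it as instanton sums. For the $W_N$ algebra with $N\ge3$, three generic modules have infinitely many blocks, because there are $(N-1)(N-2)/2$ modes whose powers the Ward identities cannot remove \cite{BW,KPW}. Wyllard's extension of the correspondence \cite{W} therefore concerns semi-degenerate fields, for which uniqueness is restored. Generic fields are expected to correspond to the $T_N$ theory, whose five-dimensional version comes from a toric Calabi-Yau threefold \cite{BBT}. This expectation is studied in \cite{KPW,AHS,MP,CPT}.

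\medskip\noindent
{\bf\Large 1.2.}
In five dimensions \cite{AY} the chiral algebra is the deformed $W_N$ algebra \cite{AKOS,FF}. Together with one extra boson, it is generated by currents $X^{(1)}(z),\dots,X^{(N)}(z)$ in the level $N$ representation of the Ding-Iohara-Miki (DIM) algebra \cite{FHSSY}. The analogue of a semi-degenerate field was defined in \cite{AFHKSY} by exchange relations with these currents. Ohkubo \cite{O} computed the Kac determinant, which shows that the currents generate the Fock module from the vacuum. The AGT correspondence for this field was then established by Fukuda, Ohkubo and Shiraishi \cite{FOS}; a geometric version is due to Negu\c{t} \cite{N2}.

Beyond this case, one direction is well understood: gauge theory produces solutions of Ward identities. This follows from the intertwiners of Awata, Feigin and Shiraishi \cite{AFS} and their networks \cite{MMZ,AKM,BFHMZ}, or from the regularity of Nekrasov's $qq$-characters \cite{Nek,KP}. The subject of this paper is the other direction. How many solutions are there, and does gauge theory produce all of them? Seiberg-Witten geometry suggests one free parameter for each interior point of the toric diagram, but we know of no earlier theorem to this effect.

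\medskip\noindent
{\bf\Large 1.3.}
Let $P$ be a convex lattice polygon of height $N$. A lattice point $\xi=(d,k)$ stands for the coefficient $T_\xi$ of $z^d$ in the $k$-th current. We call $P$ a \emph{quiver polygon} if its horizontal sections at integer heights have integer endpoints. Such a polygon determines exchange relations for an operator $\Phi$ between two Fock modules (Definition \ref{df:vo}). It also determines a gauge theory with group $\prod_{k=1}^{N-1}U(M_k)$, where $M_k$ is the width of $P$ at height $k$.

\begin{thm*}[Theorem \ref{thm:main}]
For non-resonant highest weights, the numbers
$\bra\Phi\,T_{\xi_1}\cdots T_{\xi_s}\ket$,
where $(\xi_1,\dots,\xi_s)$ runs over the ordered monomials in the interior lattice points of $P$, can be prescribed arbitrarily, and they determine the vertex operator $\Phi$.
\end{thm*}

\begin{thm*}[Theorem \ref{thm:agt}]
The instanton sum with Coulomb parameters $\zeta$ defines a vertex operator $Z(\zeta)$. On any finite set of matrix elements, every vertex operator agrees with a finite linear combination of the $Z(\zeta)$.
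\end{thm*}

The rectangle of width one gives the operator of \cite{AFHKSY}. The triangle with sides of length $N$ gives the $T_N$ theory, with $(N-1)(N-2)/2$ interior points. Both theorems follow from a statement on correlation functions, Theorem \ref{thm:blocks}, which holds for every convex lattice polygon and all values of the boundary data. Instanton sums are treated as formal power series; we do not discuss their convergence or their four-dimensional limit.

\medskip\noindent
{\bf\Large 1.4.}
Correlation functions of $X^{(1)}(z)$ satisfy the wheel conditions of Feigin and Odesskii. Specialization to strings of variables, a technique from \cite{FHHSY,N1}, bounds the number of solutions from above. The main work is the lower bound. For a large trapezoid we obtain it from instanton sums, by Nekrasov's pole cancellation \cite{Nek,KP}. We then reach an arbitrary polygon by deleting one lattice point at a time. Each deletion is the passage to the kernel of a linear map, so that the two bounds continue to agree. Finally, the Kac determinant of \cite{O} turns correlation functions back into operators.

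\medskip\noindent
{\bf\Large 1.5.}
Section \ref{sec:vo} defines vertex operators and Section \ref{sec:blocks} defines conformal blocks. Section \ref{sec:inst} treats instanton sums. The classification of blocks is proved in Section \ref{sec:proof1}, and the two theorems above are proved in Section \ref{sec:proof2}.

\section*{Notations}

\begin{itemize}
\item $K$ is a field containing $\mathbb C$. The numbers $q,t\in\mathbb C^\times$ satisfy $q^at^b\neq1$ for $(a,b)\in\mathbb Z^2\setminus\{0\}$. We put $q_1=q$, $q_2=t^{-1}$, $p=q_1q_2$, fix $p^{1/2}$, and set
\[
S(x)=\frac{(1-q_1x)(1-q_2x)}{(1-x)(1-px)}.
\]
Then $S(1/x)=S(x/p)$ and $S(0)=S(\infty)=1$.
\item $K((z_1,\dots,z_n))$ means $K[[z_1,\dots,z_n]][1/z_1\cdots z_n]$. The elementary symmetric polynomials are $e_j$.
\item Partitions are compared in the dominance order. For a function $l$ and $\lambda=(k_1,\dots,k_s)$, put $l(\lambda)=\sum_al(k_a)$. If $l$ is convex and $l(0)=0$, then $\mu\ge\lambda$ implies $l(\mu)\ge l(\lambda)$.
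\item The height of a lattice point $(d,k)$ is $k$. Let $R$ be a set of lattice points of positive height. An \emph{ordered monomial} in $R$ is a possibly empty sequence $m=(\xi_1,\dots,\xi_s)$ of points $\xi_a=(d_a,k_a)\in R$ such that $k_a\ge k_{a+1}$, and $d_a\ge d_{a+1}$ whenever $k_a=k_{a+1}$. They form the set $\Mon(R)$, and those with $\sum k_a=n$ form $\Mon_n(R)$. If $\xi\in R$ has height $k$ and the sets are finite, then
\[
\#\Mon_n(R)-\#\Mon_{n-k}(R)=\#\Mon_n(R\setminus\{\xi\}).\tag{$*$}
\]
\end{itemize}

\section{Vertex operators of the DIM algebra}\label{sec:vo}

\subsection{Review of the level $N$ representation}

Let $\cF$ be the Fock space of bosons $a^{(i)}_n$ ($1\le i\le N$, $n\ne0$) with
$[a^{(i)}_n,a^{(j)}_m]=n\frac{1-q^{|n|}}{1-t^{|n|}}\delta_{ij}\delta_{n+m,0}$,
and let $\cF^*$ be its graded dual. In the conventions of \cite{O}, put
\begin{align*}
\eta^{(i)}(z)&=\exp\Big(\sum_{n>0}\frac{1-t^{-n}}{n}z^na^{(i)}_{-n}\Big)
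\exp\Big(-\sum_{n>0}\frac{1-t^{n}}{n}z^{-n}a^{(i)}_{n}\Big),\\
\varphi^{(i)}(z)&=\exp\Big(\sum_{n>0}\frac{(1-t^{-n})(1-p^{-n})}{n}z^na^{(i)}_{-n}\Big),\qquad
\Lambda_i(z)=\prod_{j<i}\varphi^{(j)}(p^{\frac{1-j}2}z)\cdot\eta^{(i)}(p^{\frac{1-i}2}z).
\end{align*}
Their contractions, expanded in $w/z$, are
\begin{equation}\label{eq:ope}
S(w/z)\Lambda_i(z)\Lambda_j(w)={:}\Lambda_i(z)\Lambda_j(w){:}\times
\begin{cases}S(z/w),&i<j,\\1,&i=j,\\S(w/z),&i>j.\end{cases}
\end{equation}

\begin{df}
For $u\in(K^\times)^N$ and $\sigma\in\mathbb Z^N$, set
\[
X^{(k)}_{u,\sigma}(z)=\sum_{i_1<\dots<i_k}{:}\prod_{j=1}^k
u_{i_j}(p^{j-1}z)^{\sigma_{i_j}}\Lambda_{i_j}(p^{j-1}z){:}\,.
\]
The pair $(u,\sigma)$ is \emph{non-resonant} if $u_i/u_j\ne q^at^{-b}$ for all $a,b\ge1$ and all $i\neq j$ with $\sigma_i=\sigma_j$. We write
${:}\Lambda_1(z)\Lambda_2(pz)\cdots\Lambda_N(p^{N-1}z){:}=\Gamma_-(z)\Gamma_+(z)$,
where $\Gamma_-$ is the creation part and $\Gamma_+$ the annihilation part.
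\end{df}

These are the currents of a tensor product of $N$ Fock representations of the DIM algebra, with slopes given by $\sigma$. For $\sigma=0$, non-resonance says that the Kac determinant does not vanish, which gives the following.

\begin{fact}[{\cite[Theorem 3.1]{O}}; see also the appendix of \cite{FOS}]\label{fact:kac}
If $(u,0)$ is non-resonant, the modes of $X^{(1)}_{u,0},\dots,X^{(N)}_{u,0}$ generate $\cF$ from $\ket$ and $\cF^*$ from $\bra$.
\end{fact}

The modes are homogeneous and the pairing of $\cF^*$ with $\cF$ is non-degenerate. Hence both modules are irreducible over every extension of $K$, that is, absolutely irreducible.

\subsection{Vertex operators attached to a polygon}

Let $P$ be a convex lattice polygon of positive area and $P^\circ$ the set of its interior lattice points. After a translation,
\[
P=\{(d,k): 0\le k\le N,\ l(k)\le d\le r(k)\},\qquad l(0)=0,\quad r(0)=M,
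\]
with $l$ convex and $r$ concave. To the bottom side we attach a polynomial $A(z)\in K[z]$ of degree $M$ with $A(0)=1$. Let $h_0$ be its leading coefficient, and put
\[
A_k(y)=\prod_{j=1}^{k-1}A(p^jy).
\]

Suppose now that $P$ is a quiver polygon, so that $l(k),r(k)\in\mathbb Z$ for $k=0,\dots,N$. Put $\sigma_k=l(k)-l(k-1)$, $\tau_k=r(k)-r(k-1)$ and $M_k=r(k)-l(k)$. For $u,v\in(K^\times)^N$, put
\begin{equation}\label{eq:gh}
g_k=\prod_{i\le k}p^{(i-1)\sigma_i}u_i,\qquad h_k=h_0\prod_{i\le k}p^{(i-1)\tau_i}v_i .
\end{equation}
To the top side we attach a Laurent polynomial $B(z)=g_Nz^{l(N)}+\dots+h_Nz^{r(N)}$ with arbitrary intermediate coefficients. If $M_N=0$, this means that $g_N=h_N$ and $B=g_Nz^{l(N)}$. Define
\[
T^{(k)}(z)=A(p^kz)X^{(k)}_{u,\sigma}(z)=\sum_dT_{(d,k)}z^d\ \text{ on }\cF,\qquad
T'^{(k)}(z)=A(z)X^{(k)}_{v,\tau}(z)\ \text{ on }\cF^*.
\]

\begin{df}\label{df:vo}
A \emph{vertex operator} is a bilinear form $\langle\,\cdot\,|\Phi|\,\cdot\,\rangle$ on $\cF^*\times\cF$ such that
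\begin{align}
T'^{(k)}(z)\,\Phi&=\Phi\,T^{(k)}(z)\qquad(1\le k\le N),\label{eq:vo1}\\
\Phi\,T^{(N)}(z)&=B(z)\,\Gamma_-(z)\,\Phi\,\Gamma_+(z).\label{eq:vo2}
\end{align}
\end{df}

\begin{thm}\label{thm:main}
If $(u,\sigma)$ and $(v,\tau)$ are non-resonant, then
\[
\Phi\longmapsto\big(\bra\Phi\,T_{\xi_1}\cdots T_{\xi_s}\ket\big)_{(\xi_1,\dots,\xi_s)\in\Mon(P^\circ)}
\]
is an isomorphism from the space of vertex operators onto $K^{\Mon(P^\circ)}$. In particular, the vertex operator is unique up to scale if and only if $P$ has no interior lattice point.
\end{thm}

\begin{ex}
(1) For the rectangle $[0,1]\times[0,N]$, relation \eqref{eq:vo1} is that of \cite{AFHKSY,O,FOS}, after rescaling $v$ by $p$. Relation \eqref{eq:vo2} then follows from \eqref{eq:vo1}, by the proof of Proposition \ref{prop:equiv}. Existence and uniqueness were already known in this case \cite{FOS}.

(2) The triangle with vertices $(0,0),(0,N),(N,N)$ is the toric diagram of $T_N$. Here $A=1$, and \eqref{eq:vo1} reads
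\[
p^{k(k-1)/2}z^kX^{(k)}_{v,0}(z)\,\Phi=\Phi\,X^{(k)}_{u,0}(z).
\]
The weights of the three punctures are $u$, $v$ and the $N$ zeros of $B$, subject to one product relation. The free modes are $T_{(d,k)}$ with $0<d<k<N$.

(3) The toric diagram of local $\mathbb P^2$, with vertices $(0,0),(2,1),(1,2)$, is not a quiver polygon. It is covered by the next section.
\end{ex}

\section{Conformal blocks for arbitrary polygons}\label{sec:blocks}

\subsection{Wheel conditions and strings}

\begin{df}
Let $\cS_n$ be the space of functions
\[
f=\frac{F(z_1,\dots,z_n)}{\prod_{a\ne b}(1-pz_a/z_b)},
\]
where the numerator $F$ is a symmetric Laurent polynomial vanishing on the \emph{wheels} $(z_1,z_2,z_3)=(z,q_iz,pz)$, $i=1,2$. A \emph{system} is a sequence $f=(f_n)_{n\ge0}$ with $f_n\in\cS_n$. The residue of $f\in\cS_n$ on a \emph{string} of length $k$ is
\[
f[k](y;z_{k+1},\dots,z_n)=\kappa_k^{-1}\Big(f\prod_{j=1}^{k-1}(1-pz_j/z_{j+1})\Big)\Big|_{z_j=p^{j-1}y\ (j\le k)} .
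\]
The constant $\kappa_k\neq0$ is chosen so that this operation sends $\prod_{i<j\le k}S(z_i/z_j)$ to $1$. Residues on several disjoint strings are written $f[k_1,\dots,k_s]$. For a partition $\lambda=(k_1,\dots,k_s)$ of $n$ we write $f_\lambda(y_1,\dots,y_s)$ instead.
\end{df}

The shuffle product of two systems is
\begin{equation}\label{eq:shuffle}
(f*f')_n=\sum_{I\sqcup J=\{1,\dots,n\}}f(z_I)f'(z_J)\prod_{i\in I,\,j\in J}S(z_i/z_j).
\end{equation}

\begin{lem}\label{lem:shuffle}
The product $f*f'$ is a system. A term of \eqref{eq:shuffle} contributes to $(f*f')[k]$ only if, for some $j$, the first $j$ variables of the string lie in $I$ and the others in $J$. It then contributes $f[j](y;\cdot)\,f'[k-j](p^jy;\cdot)$ times those factors $S$ which involve a variable outside the string.
\end{lem}

\proof
The poles at $z_a=z_b$ are at most simple, so they cancel by symmetry. On a wheel, $1-pz_1/z_3$ vanishes. A term therefore contributes to the numerator only if it has a pole there, which excludes $1\in J$, $3\in I$. In every other case, either the three variables lie in the same part, or the term contains one of the vanishing factors $S(z_1/z_2)$, $S(z_2/z_3)$. This proves the wheel conditions. On a string, $j\in J$, $j+1\in I$ is excluded for the same reason, and the constants match by the definition of $\kappa_k$.
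\qed

For $k\ge k'$ put
\[
S_{kk'}(x)=\prod_{i=0}^{k-1}\prod_{j=0}^{k'-1}S(p^{j-i}x),\qquad
\rho_{kk'}(x)=\prod_{i=0}^{k-2}\prod_{j=0}^{k'-1}S(p^{i-j}x);
\]
the first formula is also used for $k<k'$. The identity $S(1/x)=S(x/p)$ gives $\rho_{kk}(x)=\rho_{kk}(1/x)$ and
\begin{equation}\label{eq:rho}
\prod_{1\le i<j}S(p^{i-1}y/z)\prod_{j<i\le k}S\big(z/(p^{i-1}y)\big)=\rho_{k1}(y/z)\qquad(1\le j\le k).
\end{equation}
Set $\bar f_\lambda=f_\lambda/\prod_{a<b}\rho_{k_ak_b}(y_a/y_b)$. This function is symmetric in variables attached to strings of equal length. We call $\lambda$ \emph{maximal for $f$} if $f_\lambda\neq0$ and $f_\mu=0$ for all $\mu>\lambda$. The next lemma is the specialization argument of \cite{FHHSY,N1}.

\begin{lem}\label{lem:gordon}
If $\lambda$ is maximal for $f\in\cS_n$, then $\bar f_\lambda$ is a Laurent polynomial.
\end{lem}

\proof
Put $k$ variables on the string starting at $y$, and let $z$ be another variable. By the wheel conditions the numerator $F$ becomes divisible by
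$\omega=\prod_{i=0}^{k-2}(1-q_1p^iy/z)(1-q_2p^iy/z)$.
The product of $\rho_{k1}(y/z)$ and the denominators joining $z$ to the string is, up to a monomial,
\begin{equation}\label{eq:ends}
\omega\cdot(1-p^ky/z)(1-p^{-1}y/z).
\end{equation}
Apply this with $k=k_a$, $y=y_a$ and $z=p^jy_b$, for $a<b$ and $0\le j<k_b$. It shows that $\bar f_\lambda$ has at most simple poles, along $p^jy_b=p^{k_a}y_a$ and $p^jy_b=p^{-1}y_a$, and that such a pole is absent if $F$ vanishes there. On these divisors the two strings overlap or abut. Replace them by their union and their intersection. The union is longer than $k_a$, so we obtain a partition $\mu>\lambda$, and $F$ vanishes because $f_\mu=0$.
\qed

\subsection{Definition and classification of blocks}

A \emph{profile} is a pair of real functions $l,r$ on $\mathbb Z_{\ge0}$, with $l$ convex, $r$ concave, $l(0)=0$ and $r(0)=M=\deg A$. Let $R=R(l,r)$ be the set of lattice points $(d,k)$ with $k\ge1$ and $l(k)\le d\le r(k)$.

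\begin{df}
Let $\cV_n=\cV_n(l,r)$ consist of those $f\in\cS_n$ such that, for every $k\le n$, the function $f[k]/A_k(y)$ of $y$ is regular at the zeros of $A_k$, is $O(y^{l(k)})$ at $0$, and is $O(y^{r(k)})$ at $\infty$.
\end{df}

These are divisibility and degree conditions on the numerator of $f[k]$. They therefore persist when the other variables are put on strings. For an ordered monomial $m=((d_a,k_a))_a$ with $\lambda=(k_a)_a$, let $\langle m\rangle_f$ be the coefficient of $\prod y_a^{d_a}$ in the expansion of
\begin{equation}\label{eq:coord}
\frac{f_\lambda}{\prod_aA_{k_a}(y_a)\prod_{a<b}S_{k_ak_b}(y_b/y_a)}
\end{equation}
in the ratios $y_b/y_a$, $a<b$. Define $\langle m\rangle'_f$ in the same way from $\bar f_\lambda/\prod_aA_{k_a}(y_a)$.

\begin{lem}\label{lem:lead}
Let $\lambda$ be maximal for $f\in\cV_n$. Then $\bar f_\lambda/\prod_aA_{k_a}(y_a)$ is a Laurent polynomial. Its lexicographically largest exponent defines a monomial $m\in\Mon_n(R)$ with $\langle m\rangle_f=\langle m\rangle'_f\ne0$. Moreover, if $l(k)>r(k)$, then $f[k]=0$ for all $f\in\cV_n$.
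\end{lem}

\proof
The quotient is a Laurent polynomial by Lemma \ref{lem:gordon}. Its exponents lie in $R$ by the definition of $\cV_n$, and the largest one is ordered by symmetry. The function \eqref{eq:coord} is this polynomial times a power series in the $y_b/y_a$ with constant term $1$, so the two have the same leading coefficient. If $l(k)>r(k)$, then $R$ has no point of height $\ge k$, because $r-l$ is concave. If $f[k]$ were nonzero, there would be a maximal $\lambda\ge(k,1,\dots,1)$, contradicting the first part.
\qed

For a lattice point $\xi=(d,k)$ with $d=l(k)$ (a \emph{left} point) or $d=r(k)$ (a \emph{right} point), put
\[
\partial_\xi f=\lim y^{-d}f[k]/A_k(y),
\]
where $y\to0$ for a left point and $y\to\infty$ for a right point.

Now let $P$ be any convex lattice polygon of positive area. Extend its functions $l,r$ to a profile with $l(k)>r(k)$ for $k>N$. Then $f[N+1]=0$ on $\cV_n$, so by \eqref{eq:ends}
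\begin{equation}\label{eq:top}
\partial(y)f:=\frac{f[N]}{A_N(y)\prod_{j>N}\rho_{N1}(y/z_j)}=\sum_{d=l(N)}^{r(N)}y^d\,\partial_{(d,N)}f
\end{equation}
is a Laurent polynomial in $y$ with coefficients in $\cS_{n-N}$. This defines $\partial_\xi$ on the top side, in agreement with the previous definition at its endpoints. Thus $\partial_\xi$ is defined on the set $\partial P=R\setminus P^\circ$ of boundary lattice points of positive height.

\begin{df}
Let $c=(c_\xi)_{\xi\in\partial P}$ be elements of $K$. A \emph{conformal block} of type $(P,A,c)$ is a system with $f_n\in\cV_n$ and
$\partial_\xi f_n=c_\xi f_{n-k}$ for all $\xi=(d,k)\in\partial P$ and $n\ge k$.
\end{df}

For a quiver polygon, the data $(u,v,B)$ determine $c$ as follows. At a left point $(d,k)$, $c_{(d,k)}$ is the coefficient of $z^d$ in $\bra T^{(k)}(z)\ket$. At a right point it is the coefficient of $z^d$ in $\bra T'^{(k)}(z)\ket$, and on the top side it is the coefficient of $z^d$ in $B$. Proposition \ref{prop:equiv} will show that the blocks of this type are exactly the correlation functions of vertex operators.

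\begin{thm}\label{thm:blocks}
For every $P$, $A$ and $c$, the map $f\mapsto(\langle m\rangle_f)_{m\in\Mon(P^\circ)}$ is an isomorphism from the space of conformal blocks onto $K^{\Mon(P^\circ)}$. The function $f_n$ depends only on the coordinates with $m$ of total height at most $n$. The same holds for the coordinates $\langle m\rangle'_f$.
\end{thm}

The proof is given in Section \ref{sec:proof1}.

\section{Instanton sums and the 5D AGT correspondence}\label{sec:inst}

Let $P$ be a quiver polygon and $K_0\supset\mathbb C$ a field. Take $\zeta_{k\alpha}\in K_0^\times$ for $0\le k\le N$ and $1\le\alpha\le M_k$. Those with $k=0,N$ are masses, and the others are Coulomb parameters. We call $\zeta$ \emph{admissible} if no ratio of a Coulomb parameter to a different member of the family $\zeta$ lies in $q^{\mathbb Z}t^{\mathbb Z}$. Let $\fq_1,\dots,\fq_{N-1}$ be indeterminates and $K=\mathrm{Frac}\,K_0[[\fq]]$. Put $g_0=1$, choose $g_1\in K_0^\times$, and set
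\[
g_{k+1}=p^{\sigma_k}\fq_k\,g_k^2/g_{k-1},\qquad h_k=g_k\prod_\alpha(-1/\zeta_{k\alpha}).
\]
Define $u,v$ by \eqref{eq:gh}. For $i\neq j$, the ratios $u_i/u_j$ and $v_i/v_j$ are constants times nontrivial monomials in $\fq$, so both pairs are non-resonant.

Let $\nu=(\nu_{k\alpha})$ be a family of Young diagrams, empty for $k=0,N$. The box $(i,j)$ of $\nu_{k\alpha}$ has weight $\chi=\zeta_{k\alpha}q_1^{i-1}q_2^{j-1}$. We write $\chi\in\nu_k$ for the weights of all boxes with first index $k$. Put
\begin{equation}\label{eq:Y}
Y_k^\nu(z)=g_kz^{l(k)}\prod_\alpha\Big(1-\frac z{\zeta_{k\alpha}}\Big)\prod_{\chi\in\nu_k}S(\chi/z),\qquad
U_k^\nu(z)=A(z)\frac{Y^\nu_k(p^{1-k}z)}{Y^\nu_{k-1}(p^{1-k}z)},
\end{equation}
where $A=Y_0$ and $B=Y_N$. For $0<k<N$ the product telescopes. Away from $0$ and $\infty$, $Y^\nu_k$ has simple zeros at the weights of the addable boxes, simple poles at $p$ times the weights of the removable boxes, and no other zeros or poles.

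For a formal sum of weights put $(\sum n_iw_i)^*=\sum n_iw_i^{-1}$ and $\sE[\sum n_iw_i]=\prod(1-w_i)^{n_i}$. Let $\sW_k=\sum_\alpha\zeta_{k\alpha}$, $\sV_k=\sum_{\chi\in\nu_k}\chi$ and $\sd=(1-q_1^{-1})(1-q_2^{-1})$ be formal sums, and put
\begin{gather*}
\mathsf H_k=\sV_k\sW_{k+1}^*+p\sV_{k+1}\sW_k^*-\sd\sV_k\sV_{k+1}^*,\qquad
\mathsf G_k=(1+p)\sV_k\sW_k^*-\sd\sV_k\sV_k^*,\\
Z_\nu=\prod_{k=1}^{N-1}\prod_{\chi\in\nu_k}\fq_k\chi^{\sigma_{k+1}-\sigma_k}\cdot
\sE\Big[\sum_{k=0}^{N-1}\mathsf H_k-\sum_{k=1}^{N-1}\mathsf G_k\Big].
\end{gather*}
Up to inverting some weights, which changes only the monomial prefactor, $\mathsf H_k$ is the character of a bifundamental hypermultiplet and $\mathsf G_k$ is that of the tangent space to the instanton moduli space. So $\sum_\nu Z_\nu$ is the Nekrasov partition function of the linear quiver with gauge group $\prod U(M_k)$, with $M_0$ and $M_N$ flavors at its ends and with Chern-Simons terms. Define
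\begin{equation}\label{eq:inst}
f^\zeta_n=\sum_\nu Z_\nu\sum_{i_1,\dots,i_n=1}^N\ \prod_aU^\nu_{i_a}(z_a)\prod_{i_a<i_b}S(z_a/z_b).
\end{equation}
The first assertion below is the regularity of $qq$-characters \cite{Nek,KP}. We include its proof in the present normalization.

\begin{prop}\label{prop:inst}
For admissible $\zeta$, the system $f^\zeta$ is a conformal block of the type determined by $(u,v,B)$. For $m=((d_a,k_a))_a\in\Mon(R)$,
\begin{equation}\label{eq:zeroinst}
\frac{\langle m\rangle'_{f^\zeta}}{\prod_ag_{k_a}}\equiv\prod_ae_{d_a-l(k_a)}\big(-\zeta_{k_a1}^{-1},-\zeta_{k_a2}^{-1},\dots\big)\mod(\fq_1,\dots,\fq_{N-1}).
\end{equation}
\end{prop}

\proof
The inner sum in \eqref{eq:inst} is the shuffle product of the $N$ sequences $\prod_aU_i^\nu(z_a)$. The proof of Lemma \ref{lem:shuffle} applies to it, except that the numerator has poles at constant values of the variables. We show that these cancel in the sum over $\nu$.

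The poles in $z_1$ are simple and occur in pairs. Let $\nu^+$ be obtained from $\nu$ by adding a box of weight $\chi$ to some $\nu_{k\alpha}$. Then the terms $(\nu,\,i_1=k+1)$ and $(\nu^+,\,i_1=k)$ have a pole at $z_1=z_0:=p^k\chi$. Passing from $\nu$ to $\nu^+$ multiplies $U_k(z)$ by $S(z/z_0)$, divides $U_{k+1}(z)$ by $S(z_0/z)$, and fixes the other $U_i$. At $z_1=z_0$ this exactly compensates the change of $i_1$ in the factors $S$. So the two residues cancel provided that
\begin{equation}\label{eq:ratio}
\frac{Z_{\nu^+}}{Z_\nu}=-\frac{Y^\nu_{k-1}(p\chi)\,Y^\nu_{k+1}(\chi)}{\big(Y^\nu_k(x)\,Y^{\nu^+}_k(px)\big)\big|_{x=\chi}} .
\end{equation}

On the right of \eqref{eq:ratio}, the monomials $g_jz^{l(j)}$ contribute $\fq_k\chi^{\sigma_{k+1}-\sigma_k}$. Since $\sE[-\sd x]=S(1/x)=S(x/p)$, the rest of the numerator is $\sE$ of the increment of $\mathsf H_{k-1}+\mathsf H_k$. Put $\mathsf C=-\sd(\sV_k+\chi)/\chi$. The increment of $\mathsf G_k$ is
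\[
\chi(\sW_k^*-\sd\sV_k^*)+p\chi\sW_k^*+\mathsf C.
\]
The rest of the denominator is $\sE$ of the same expression with $\mathsf C^*$ in place of $\mathsf C$, because $\sd^*=p\sd$. The first summand contains the weight $1$ with multiplicity $1$, since $Y_k^\nu$ has a simple zero at $\chi$. The sum $\mathsf C$ contains it with multiplicity $-1$, since $Y_k^{\nu^+}$ has a simple pole at $p\chi$. As $\mathsf C+1$ has rank $1$ and determinant $1$, we get $\sE[\mathsf C^*+1]=-\sE[\mathsf C+1]$. This proves \eqref{eq:ratio}.

By Lemma \ref{lem:shuffle}, a string of length $k$ carries indices $i_1<\dots<i_k$ and the factor $\prod_jU_{i_j}(p^{j-1}y)$. For $i\ge2$ the function $U_i/A$ is regular at the zeros of $A$ and at their multiples by powers of $p$, and so is $U_1$. Hence $f^\zeta[k]/A_k$ is regular at the zeros of $A_k$. Independently of $\nu$, we have $U_i\sim u_iz^{\sigma_i}$ at $0$ and $U_i\sim A(z)v_iz^{\tau_i}$ at $\infty$. This gives the growth conditions and the equations at left and right points. If the indices on a string are $1,\dots,k$, its factor is $A_k(y)Y_k(y)$. For $k=N$ this and \eqref{eq:rho} give $\partial(y)f^\zeta=B(y)f^\zeta$.

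Finally, $U_i$ is $\fq_1\cdots\fq_{i-1}$ times a function free of $\fq$. So the lowest order term of $f^\zeta_\lambda$ has $\nu=\emptyset$ and indices $1,\dots,k_a$ on the $a$-th string. By \eqref{eq:rho} it equals $\prod_aA_{k_a}(y_a)Y^\emptyset_{k_a}(y_a)\prod_{a<b}\rho_{k_ak_b}(y_a/y_b)$, which proves \eqref{eq:zeroinst}.
\qed

Now take $K_0=\mathbb C$ and fix one admissible $\zeta$. Vary its Coulomb parameters, keeping each product $\prod_\alpha\zeta_{k\alpha}$ fixed. This gives a coset $\mathcal T$ of a torus of dimension $\sum_{k=1}^{N-1}(M_k-1)=\#P^\circ$. All points of $\mathcal T$ give the same $u,v,A,B$, and hence the same exchange relations.

\begin{thm}\label{thm:agt}
For each admissible $\zeta\in\mathcal T$ there is a unique vertex operator $Z(\zeta)$ with
\[
\prod_{a<b}S(z_b/z_a)\,\bra Z(\zeta)\,T^{(1)}(z_1)\cdots T^{(1)}(z_n)\ket=f^\zeta_n\qquad(n\ge0).
\]
In particular, $\bra Z(\zeta)\ket$ is the Nekrasov partition function. Given any vertex operator $\Phi$ and any finite set of matrix elements, some finite $K$-linear combination of the $Z(\zeta)$ agrees with $\Phi$ on that set.
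\end{thm}

Equivalently, every linear relation among matrix elements that holds for instanton sums, with coefficients independent of the Coulomb parameters, is a consequence of the exchange relations. The proof is given in Section \ref{sec:proof2}.

\section{Proof of Theorem \ref{thm:blocks}}\label{sec:proof1}

\subsection{Boundary operators}

Let $l$ be convex with $l(0)=0$; we allow $l(k)=+\infty$ for large $k$. Call $f\in\cS_n$ \emph{$l$-bounded} if $f[k]=O(y^{l(k)})$ at $y=0$ for all $k$. Equivalently, the numerator has order at least $l(k)-k(n-k)$ in $y$ on a string of length $k$.

Expand such an $f$ in the region where $z_1,\dots,z_j$ are small compared with the other variables:
\begin{equation}\label{eq:expand}
f=\sum_Df^{(D)},\qquad f^{(D)}\in\cS_j\otimes K(z_{j+1},\dots,z_n)\text{ homogeneous of degree }D.
\end{equation}
The numerators of the $f^{(D)}$ are the homogeneous parts of $F\cdot(z_1\cdots z_j)^{n-j}$ times a power series in $z_1,\dots,z_j$. Therefore each $f^{(D)}$ is again $l$-bounded.

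The substitution $z_a\mapsto1/z_a$ preserves $\cS_n$. It turns the condition at $\infty$ in the definition of $\cV_n$ into boundedness by the convex function $-r(k)-(k-1)M$, which vanishes at $k=0$. Up to nonzero constants, it turns the right operators $\partial_\xi$ into left ones. We call this \emph{inversion}.

\begin{lem}\label{lem:preserve}
For every profile and every left or right point $\xi$ of height $k$, we have $\partial_\xi\cV_n\subset\cV_{n-k}$. Moreover, let $\xi,\xi'$ be left points of heights $k,k'$, and let $f$ be $l$-bounded. Then
$\partial_{\xi'}\partial_\xi f=\partial_{\xi'}\partial_\xi f^{(D)}$,
where $j=k+k'$ and $D=l(k)+l(k')$ in \eqref{eq:expand}.
\end{lem}

\proof
By inversion we may assume that $\xi$ is a left point. The numerator of $\partial_\xi f$ is a constant times $\prod_{a>k}z_a^{-k}$ times the coefficient of $y^{l(k)-k(n-k)}$ in the numerator of $f[k]$. This gives the wheel conditions, the divisibility conditions and the bounds at $\infty$.

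For the bounds at $0$, let $f'$ be homogeneous of degree $D$ and $l$-bounded, with $f'_\lambda\ne0$. Choose $\mu\ge\lambda$ maximal for $f'$. By Lemma \ref{lem:gordon}, $\bar f'_\mu$ is a nonzero Laurent polynomial in which the exponent of $y_a$ is at least $l(\mu_a)$. Hence $D\ge l(\mu)\ge l(\lambda)$. Applying this to \eqref{eq:expand} with $j=k+k'$, we get
\[
f[k,k'](y,y';\cdot)=\sum_{D\ge l(k)+l(k')}f^{(D)}[k,k'](y,y').
\]
The coefficient of $y^{l(k)}$ in the $D$-th term is a multiple of $y'^{\,D-l(k)}$. Both assertions follow.
\qed

\subsection{Dimension formula}

\begin{prop}\label{prop:dim}
For every profile, $\dim\cV_n(l,r)=\#\Mon_n(R)$.
\end{prop}

\proof
Lemma \ref{lem:lead} gives the inequality $\le$. Only the values $l(k),r(k)$ with $k\le n$ matter, and the dimension is unchanged by field extension.

\emph{Step 1: the profile $l=-Ck$, $r=M+Ck$, with $C$ a positive integer.}
We show that the functionals $\langle m\rangle'$, $m\in\Mon_n(R)$, are linearly independent on $\cV_n$. Apply Proposition \ref{prop:inst} to the trapezoid of height $N=n+1$ with this profile. Let the $\zeta_{0\alpha}$ be the zeros of $A$ and let all other $\zeta_{k\alpha}$ be indeterminates. Evaluate a nontrivial linear relation on $f^\zeta_n$.

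Up to a constant, $\prod_ag_{k_a}$ is the monomial $\prod_j\fq_j^{\sum_a\max(k_a-j,0)}$, which determines the partition $\lambda=(k_a)$ of $n$. Among the partitions occurring in the relation, choose one whose monomial is minimal under divisibility, and extract the coefficient of this monomial. By \eqref{eq:zeroinst} we get a nontrivial linear relation among distinct monomials in the algebraically independent quantities $e_j(\zeta_{k1}^{-1},\zeta_{k2}^{-1},\dots)$, $1\le j\le M_k$. This is impossible.

\emph{Step 2: deletion of lattice points.}
Choose $C$ so large that $-Ck\le l(k)$ and $r(k)\le M+Ck$ for $k\le n$. Choose a generic concave sequence with $\delta_0=0$ and $0<\delta_k<1$ for $1\le k\le n$. The profile $(-Ck-\delta_k,\ M+Ck+\delta_k)$ has the same $R$ and $\cV$ as in Step 1. Move its first function linearly to $l$, and then its second function linearly to $r$. Every intermediate pair is a profile. The set $R$ and the spaces $\cV_{n'}$ with $n'\le n$ change only when the moving graph passes a lattice point. By genericity, this happens for one point $\xi=(d,k)$ at a time.

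At such a moment $\cV$ is replaced by the kernel of $\partial_\xi$, taken on the moving side. If $\xi\notin R$, then $l(k)>r(k)$ for the current profile, so $\partial_\xi=0$ by Lemma \ref{lem:lead}, and nothing changes. If $\xi\in R$, then Lemma \ref{lem:preserve} and $(*)$ give
\[
\dim\ker(\partial_\xi|\cV_{n'})\ge\dim\cV_{n'}-\dim\cV_{n'-k}=\#\Mon_{n'}(R\setminus\{\xi\}).
\]
The upper bound forces equality, so the formula survives every step.
\qed

\subsection{Commutativity}

From now on the profile is that of the polygon $P$.

\begin{lem}\label{lem:commute}
The operators $\partial_\xi$, $\xi\in\partial P$, preserve $\cV=\bigoplus\cV_n$ and commute with each other.
\end{lem}

\proof
\emph{Top points.}
By \eqref{eq:top}, the function $(\partial(y)f)[k](y';\cdot)$ equals $f[N,k]/\rho_{Nk}(y/y')$ times a factor independent of $y'$. The function $\rho_{Nk}(y/y')$ equals $1$ at $y'=0,\infty$, and for generic $y$ it is finite and nonzero at the zeros of $A_k(y')$. So $\partial(y)$ preserves $\cV$ and commutes with the left and right operators. It commutes with $\partial(y')$ because $\rho_{NN}(x)=\rho_{NN}(1/x)$.

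\emph{A left point and a right point.}
The denominator joining the two strings depends only on $y/y'$, which tends to $0$ in both limits. So both compositions extract the same coefficient of the numerator of $f[k,k']$.

\emph{Two left points $\xi,\xi'$ of heights $k>k'$.}
Put $l(j)=+\infty$ for $j>N$; elements of $\cV$ remain $l$-bounded. Let $\mathcal D\subset\cS_{k+k'}$ be the space of $l$-bounded elements that are homogeneous of degree $D=l(k)+l(k')$. Consider the pairs $(\eta,\eta')$ of left points with $\eta+\eta'=\xi+\xi'$ and with $\eta$ of height at least $k$. We allow $\eta'$ to be the origin, with $\partial_{\eta'}=1$.

Suppose that $f\in\mathcal D$ and $f_{(k,k')}\ne0$. Choose $(j,j')\ge(k,k')$ maximal for $f$. Since $l(j)+l(j')\ge D$, the Laurent polynomial $\bar f_{(j,j')}$ is a nonzero multiple of $y^{l(j)}y'^{\,l(j')}$. Hence $\partial_{\eta'}\partial_\eta f\ne0$ for one of our pairs. So $\partial_\xi\partial_{\xi'}$ vanishes on the common kernel of the $\partial_{\eta'}\partial_\eta$, and there are constants $\beta_{\eta\eta'}\in\mathbb C$ with
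\begin{equation}\label{eq:beta}
\partial_\xi\partial_{\xi'}=\sum\beta_{\eta\eta'}\,\partial_{\eta'}\partial_\eta\quad\text{on }\mathcal D .
\end{equation}
As $\mathcal D$ is defined over $\mathbb C$, this holds after any extension of scalars.

We determine the constants on examples. Divide the left boundary of $P$ into primitive vectors $(d_i,k_i)$, $i=1,\dots,s$, from bottom to top. Apply Proposition \ref{prop:dim} with $A=1$ to a profile with $l(j)=r(j)=jd_i/k_i$ for $j\le k_i$ and $l(j)>r(j)$ for $j>k_i$. Here $R$ is the single point $(d_i,k_i)$. So $\cV_n$ has dimension one if $k_i$ divides $n$, and is zero otherwise. By Lemma \ref{lem:lead}, the left operator $\partial_{(d_i,k_i)}$ is injective on $\cV_n$ for $n>0$. Hence for every $\gamma_i\in\mathbb C$ there is a system $\phi^{(i)}$ in this space with $\phi^{(i)}_0=1$ and $\partial_{(d_i,k_i)}\phi^{(i)}=\gamma_i\phi^{(i)}$.

Put $\phi=\phi^{(1)}*\dots*\phi^{(s)}$. By Lemma \ref{lem:shuffle}, a string of length $j$ splits into pieces of lengths $j_i\le k_i$, and the corresponding term has order at least $\sum j_id_i/k_i\ge l(j)$. So $\phi$ is $l$-bounded. The order can equal $l(j)$ only if each $j_i$ is $0$ or $k_i$ and the segments used have the smallest possible slopes. It follows that $\partial_\eta\phi=\gamma_\eta\phi$ for every left point $\eta$. Explicitly, if $\eta$ is the $b$-th lattice point on the side made of the segments $i+1,\dots,i'$, then $\gamma_\eta$ is a power of $p$ times
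$\gamma_1\cdots\gamma_i\,e_b(\gamma_{i+1},\dots,\gamma_{i'})$.
These polynomials are algebraically independent.

Apply \eqref{eq:beta} to the part of $\phi_{k+k'}$ of degree $D$. By Lemma \ref{lem:preserve} we obtain $\gamma_\xi\gamma_{\xi'}=\sum\beta_{\eta\eta'}\gamma_\eta\gamma_{\eta'}$. So $\beta_{\xi\xi'}=1$ and the other constants vanish. Thus $\partial_\xi$ and $\partial_{\xi'}$ commute on $\mathcal D$, and by Lemma \ref{lem:preserve} they commute on $\cV$. The case of two right points follows by inversion.
\qed

\subsection{Solution of the boundary equations}

For $\Sigma\subset\partial P$, let $\cV^\Sigma$ be the common kernel of the $\partial_\xi$ with $\xi\in\Sigma$. If $\partial_{(d,k)}f=0$, then the Laurent polynomial of Lemma \ref{lem:lead} does not contain $y_a^d$ for any $a$ with $k_a=k$. For top points this uses $\rho_{Nk'}(y/y')=\prod_{j<k'}\rho_{N1}(y/p^jy')$. So either family of coordinates gives an injection
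\begin{equation}\label{eq:inj}
\cV_n^\Sigma\hookrightarrow K^{\Mon_n(R\setminus\Sigma)}.
\end{equation}
For $\Sigma=\emptyset$ it is bijective by Proposition \ref{prop:dim}. Suppose that it is bijective for $\Sigma$, and let $\xi\in\partial P\setminus\Sigma$. By Lemma \ref{lem:commute}, $\partial_\xi$ preserves $\cV^\Sigma$. Comparing $(*)$ with \eqref{eq:inj} for $\Sigma\cup\{\xi\}$, we find that $\partial_\xi$ is surjective on $\cV^\Sigma$ and that \eqref{eq:inj} is bijective for $\Sigma\cup\{\xi\}$. By induction, both statements hold for all $\Sigma$.

Suppose that $f_0,\dots,f_{n-1}$ satisfy the equations of a block. Put $w_\xi=c_\xi f_{n-k}$ for $\xi$ of height $k$, with $w_\xi=0$ if $k>n$. Then $\partial_{\xi'}w_\xi=\partial_\xi w_{\xi'}$. We solve the equations $\partial_\xi f=w_\xi$ in $\cV_n$ one at a time. If $f$ solves those indexed by $\Sigma$ and $\xi\notin\Sigma$, then $w_\xi-\partial_\xi f$ lies in $\cV^\Sigma$. So it equals $\partial_\xi f'$ for some $f'\in\cV_n^\Sigma$, and $f+f'$ solves one more equation.

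Hence the possible $f_n$ form a nonempty affine space over $\cV_n^{\partial P}$. By \eqref{eq:inj}, the coordinates indexed by $\Mon_n(P^\circ)$ identify it with $K^{\Mon_n(P^\circ)}$. Induction on $n$ proves Theorem \ref{thm:blocks}. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:agt}}\label{sec:proof2}

Unless stated otherwise, $P$ is a quiver polygon and $(u,\sigma)$, $(v,\tau)$ are non-resonant.

\subsection{Functionals on the Fock module}

Put $U_i(z)=A(pz)u_iz^{\sigma_i}$. By \eqref{eq:ope},
\begin{equation}\label{eq:wick}
\prod_{a<b}S(z_b/z_a)\;T^{(1)}(z_1)\cdots T^{(1)}(z_n)
=\sum_{i_1,\dots,i_n}\prod_{i_a<i_b}S(z_a/z_b)\;{:}\prod_aU_{i_a}(z_a)\Lambda_{i_a}(z_a){:}\,.
\end{equation}
For $\psi\in\mathrm{Hom}(\cF,K)$, let $f_n^\psi$ be the value of $\psi$ on \eqref{eq:wick} applied to $\ket$. The proof of Lemma \ref{lem:shuffle} shows that its numerator is a symmetric element of $K((z_1,\dots,z_n))$ vanishing on wheels. It also shows that, with $\tilde T^{(k)}(y)=A_k(y)T^{(k)}(y)$ and $\sum k_a=n$,
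\begin{equation}\label{eq:strings}
f^\psi_n[k_1,\dots,k_s]=\prod_{a<b}S_{k_ak_b}(y_b/y_a)\;\psi\big(\tilde T^{(k_1)}(y_1)\cdots\tilde T^{(k_s)}(y_s)\ket\big).
\end{equation}

Put $l(k)=+\infty$ for $k>N$. Let $\cW$ be the space of sequences of formal sums $f_n=\sum_Df_n^{(D)}$, with $f_n^{(D)}\in\cS_n$ homogeneous of degree $D$ and $l$-bounded, which satisfy $\partial_\xi f=c_\xi f$ at all left points. A normally ordered product of the $\Lambda_i$ applied to $\ket$ is a power series, and setting one variable to zero deletes the corresponding factor. Together with $S(0)=S(\infty)=1$, this gives $f^\psi\in\cW$.

\begin{lem}\label{lem:universal}
The map $\psi\mapsto f^\psi$ is a bijection from $\mathrm{Hom}(\cF,K)$ to $\cW$. In particular, the modes of $T^{(1)}$ generate $\cF$ from $\ket$. The corresponding statements hold for $\cF^*$, $T'$ and right points.
\end{lem}

\proof
Define the \emph{excess} of a product of modes $\tilde T_{(d_a,k_a)}$ to be $\sum(d_a-l(k_a))$. Such a product raises the degree in $\cF$ by at most its excess. Let $R_+$ be the set of lattice points with $1\le k\le N$ and $d>l(k)$. For $m\in\Mon(R_+)$ and $f\in\cW$, define $[m]_f$ as in \eqref{eq:coord}, but without the factors $A_{k_a}$. By \eqref{eq:strings}, $[m]_{f^\psi}=\psi(\tilde T_m\ket)$, where $\tilde T_m$ is the product of modes given by $m$.

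\emph{(a) If $[m]_f=0$ for all $m\in\Mon(R_+)$ of excess at most $L$, then $f_\lambda^{(D)}=0$ whenever $D-l(\lambda)\le L$.}

We use induction on $|\lambda|$. In a counterexample we may take $\lambda$ maximal for $f^{(D)}$, because increasing $\lambda$ does not decrease $l(\lambda)$. Then $\bar f^{(D)}_\lambda$ is a nonzero Laurent polynomial. Its coefficient of $y_a^{l(k_a)}$ is $c_{(l(k_a),k_a)}\bar f^{(D-l(k_a))}_{\lambda\setminus k_a}$, which vanishes by induction. So its lexicographically largest exponent is a monomial $m\in\Mon(R_+)$ of excess at most $L$ with $[m]_f\ne0$. This is a contradiction.

\emph{(b) The products of modes of excess at most $L$, applied to $\ket$, span the subspace $\cF_{\le L}$ of degree at most $L$.}

The \emph{symbol} of $\tilde T_{(d,k)}$ is its part that raises the degree by exactly $d-l(k)$. It suffices to prove that $\cF$ is absolutely irreducible under the symbols. Group the bosons according to the value of $\sigma_i$. Let $k_0<i\le k_1$ be one group. Write $\cF_1$ for the Fock space of the bosons $i\le k_0$, and $\cF_2$ for that of the group. By induction on the number of groups, the symbols with $k\le k_0$ act absolutely irreducibly on $\cF_1$. So any subspace of $\cF_1\otimes\cF_2$ stable under the symbols with $k\le k_1$ has the form $\cF_1\otimes\mathcal N$.

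For $k_0<k\le k_1$, the symbol involves only the index sets $\{1,\dots,k_0\}\cup J$ with $J$ contained in the group. Up to a monomial and a rescaling of $z$, its generating series is therefore $V_k(z)\otimes X^{(k-k_0)}(z)$. Here $V_k$ is a normally ordered exponential on $\cF_1$, and $X^{(k-k_0)}$ is the current on $\cF_2$ with weights $u_{k_0+1},\dots,u_{k_1}$ and zero slopes. Taking the vacuum expectation value in $\cF_1$, we see that these currents preserve $\mathcal N$. By Fact \ref{fact:kac}, $\mathcal N$ is $0$ or $\cF_2$. The argument is valid over every extension of $K$, which completes the induction.

\emph{(c) Conclusion.}
By (a), (b) and \eqref{eq:strings}, a functional which kills the vectors $\tilde T_m\ket$, for $m\in\Mon(R_+)$ of excess at most $L$, kills $\cF_{\le L}$. The number of these vectors is $\dim\cF_{\le L}$, since $R_+$ has $N$ points of each positive excess. So the $\tilde T_m\ket$ form a basis of $\cF$, and the composite
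$\mathrm{Hom}(\cF,K)\to\cW\to K^{\Mon(R_+)}$
is bijective. The second map is injective by (a), so the first is bijective. For $\cF^*$ the proof is the same after inversion, with the bosons grouped according to $\tau_i$.
\qed

\subsection{From blocks to operators}

\begin{prop}\label{prop:equiv}
The map $\Phi\mapsto f^{\psi}$, where $\psi=\bra\Phi$, is a bijection from vertex operators to conformal blocks of the type determined by $(u,v,B)$.
\end{prop}

\proof
Suppose that $\Phi$ satisfies \eqref{eq:vo1}, and put $f=f^\psi$. By \eqref{eq:strings}, the numerator of $f_n[k]$ is $A_k(y)$ times a series in $K((y,z_{k+1},\dots,z_n))$. Moving all currents to the left of $\Phi$ shows that the same series lies in $K((y^{-1},z_{k+1}^{-1},\dots,z_n^{-1}))$. So it is a Laurent polynomial. The bounds and equations at left points hold because $f\in\cW$, and those at right points follow in the same way from $\cF^*$. In particular $f_n\in\cV_n$.

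Next, insert either $\Phi T^{(N)}(y)$ or $\Gamma_-(y)\Phi\Gamma_+(y)$ between
\[
\bra T'^{(1)}(z_1)\cdots T'^{(1)}(z_j)\quad\text{and}\quad T^{(1)}(z_{j+1})\cdots T^{(1)}(z_n)\ket,
\]
and multiply by the factors $S$ which \eqref{eq:strings} prescribes for the first insertion. By \eqref{eq:top}, the first insertion gives $\prod_a\rho_{N1}(y/z_a)\cdot\partial(y)f_{n+N}$. By \eqref{eq:ope} and \eqref{eq:rho}, the second gives $\prod_a\rho_{N1}(y/z_a)\cdot f_n$. The coefficients of the two displayed series span $\cF^*$ and $\cF$. Hence \eqref{eq:vo2} is equivalent to $\partial(y)f=B(y)f$. So a vertex operator gives a block, and it is determined by that block.

Conversely, let $f$ be a block. We prescribe
\[
\bra T'^{(1)}(z_1)\cdots T'^{(1)}(z_j)\,\Phi\,T^{(1)}(z_{j+1})\cdots T^{(1)}(z_n)\ket
=\frac{f_n}{\prod_{a<b}S(z_b/z_a)},
\]
where the right side is expanded in the $z_b/z_a$ with $a<b$. Fix a monomial in $z_1,\dots,z_j$, take its coefficient, and restore the factors $S$ among the remaining variables. By \eqref{eq:expand} and $S(0)=1$, the resulting sequence lies in $\cW$. By Lemma \ref{lem:universal} it comes from a functional on $\cF$. So the prescription respects all linear relations among the vectors on the right of $\Phi$. By symmetry it respects those on the left, and it defines a bilinear form.

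It remains to check \eqref{eq:vo1}. Take a matrix element of $A_k(y)T'^{(k)}(y)\Phi$ between two of the spanning vectors, and the same matrix element of $A_k(y)\Phi T^{(k)}(y)$. By \eqref{eq:strings}, both are obtained from $f[k]$ by the same expansion. They therefore equal one Laurent polynomial in $y$, which is divisible by $A_k(y)$ because $f\in\cV$. Cancel $A_k(y)$ in $K((y^{-1}))$ for the first and in $K((y))$ for the second. Both quotients equal the same Laurent polynomial, which proves \eqref{eq:vo1}. Relation \eqref{eq:vo2} follows from the equivalence shown above.
\qed

\proof[Proof of Theorem \ref{thm:main}]
By \eqref{eq:coord} and \eqref{eq:strings}, the block $f$ of $\Phi$ satisfies $\langle m\rangle_f=\bra\Phi\,T_{\xi_1}\cdots T_{\xi_s}\ket$. Now combine Proposition \ref{prop:equiv} with Theorem \ref{thm:blocks}.
\qed

\proof[Proof of Theorem \ref{thm:agt}]
Existence and uniqueness of $Z(\zeta)$ follow from Propositions \ref{prop:inst} and \ref{prop:equiv}.

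By Lemma \ref{lem:universal}, a finite set of matrix elements depends only on $f_0,\dots,f_n$ for some $n$. By Theorem \ref{thm:blocks}, it depends only on the coordinates $\langle m\rangle'$ with $m\in\Mon(P^\circ)$ of total height at most $n$. Let $m_1,\dots,m_s$ be these monomials. For them, the right sides of \eqref{eq:zeroinst} are distinct monomials in the functions
\[
e_j(-\zeta_{k1}^{-1},-\zeta_{k2}^{-1},\dots),\qquad 0<k<N,\quad 0<j<M_k,
\]
which are algebraically independent on $\mathcal T$. Up to constants, these functions are the fundamental characters of $\prod_kSU(M_k)$.

The admissible points of $\mathcal T$ form the complement of countably many proper closed subsets, so they are Zariski dense. Hence there are admissible points $\zeta^{(1)},\dots,\zeta^{(s)}$ at which the matrix of values of the $s$ monomials is invertible. By \eqref{eq:zeroinst}, the matrix $(\langle m_i\rangle'_{f^{\zeta^{(j)}}})$ is then invertible over $K$. So some linear combination of the $Z(\zeta^{(j)})$ has the same $s$ coordinates as $\Phi$.
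\qed

Finally, the blocks of a general polygon are limits of blocks of Fock modules.

\begin{cor}
For any convex lattice polygon $P$ of positive area, each conformal block of type $(P,A,c)$ belongs to a polynomial family of systems whose generic member is the block of a vertex operator.
\end{cor}

\proof
Put $l'(k)=\lfloor l(k)\rfloor-k(N-k)$ and $r'(k)=\lceil r(k)\rceil+k(N-k)$. These define a quiver polygon $P'$ for which the $\sigma_i$ are distinct and the $\tau_i$ are distinct. So all boundary values $c'$ that are nonzero at the vertices come from non-resonant data $(u,v,B)$. A block of type $(P,A,c)$ is a block for $P'$, with $c'=c$ on the top side and $c'=0$ elsewhere. Keep its coordinates fixed and let $c'$ vary. By \eqref{eq:inj}, $f_n$ is obtained by a fixed linear map from its coordinates and the functions $c'_\xi f_{n-k}$. Hence it is polynomial in $c'$, and Proposition \ref{prop:equiv} applies for generic $c'$.
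\qed

\end{document}
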